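\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbf M}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Regularity and stability of multisolitons for the cubic NLS in 1-d via factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

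\begin{abstract}
Koch and Tataru showed that the pure $N$-soliton states of the focusing NLS and mKdV equations form a uniformly smooth symplectic manifold $\M_N$, and that they are uniformly stable in $H^s$ for every $s>-\frac12$, also when eigenvalues collide. We give a short proof of both theorems.

The Jost matrix of a state near $\M_N$ is factored on a fixed contour around the eigenvalues. One order of the factors yields the radiation, and the other yields the multisoliton. In a suitable Banach algebra both factorizations are perturbations of the identity, which accounts for all the uniformity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the focusing cubic nonlinear Schr\"odinger equation (NLS) on the line,
\begin{equation}\label{nls}
iu_t+u_{xx}+2|u|^2u=0,
\end{equation}
the complex focusing modified Korteweg--de Vries equation (mKdV),
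\begin{equation}\label{mkdv}
u_t+u_{xxx}+6|u|^2u_x=0,
\end{equation}
and the other flows of their common hierarchy. All of them preserve the set $\M_N$ of pure $N$-soliton states. Koch and Tataru \cite{KT} proved two theorems about this set, in $H^s$ for each $s>-\frac12$:
\begin{description}
\item[I. Regularity] $\M_N$ is a symplectic submanifold of dimension $4N$, with uniformly smooth charts.
\item[II. Stability] A solution which starts within $\varepsilon$ of $\M_N$ stays within $O(\varepsilon)$ of one pure $N$-soliton solution for all time.
\end{description}
In both, the spectral parameters may be arbitrarily close or equal, and the solitons may be arbitrarily far apart.

Our purpose is to give a short proof of I and II in this generality. No result of \cite{KT} is used. Beyond classical material, the proof needs only the small data bound of Theorem~\ref{t:small}. That bound is the case $N=0$ of II, and the original proof relies on it too. We begin with the definitions needed for the precise statements.

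\subsection{The Lax operator and the transmission coefficient}
The spectral problem for the Lax operator of a state $u$ is
\begin{equation}\label{zs}
\psi_x=(-iz\sigma_3+U_u)\psi,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
U_u=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.
\end{equation}
For $z$ in the open upper half-plane $\C_+$, the Jost solutions $\psi_l,\psi_r$ are normalized by $e^{izx}\psi_l\to e_1$ as $x\to-\infty$ and $e^{-izx}\psi_r\to e_2$ as $x\to+\infty$. We call $M_u=(e^{izx}\psi_l,\,e^{-izx}\psi_r)$ the \emph{Jost matrix}. It solves
\begin{equation}\label{jost}
\D M_u=U_uM_u,\qquad\text{where}\quad \D X=\partial_xX+iz[\sigma_3,X].
\end{equation}
Note that $\D$ satisfies the Leibniz rule. The determinant $a_u(z)=\det M_u$ is independent of $x$, and $T_u=1/a_u$ is the \emph{transmission coefficient}. Section~\ref{s:jost} constructs these objects for all $u\in H^s$, $s>-\frac12$.

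\subsection{The commuting flows}
We use the standard description of the hierarchy \cite{AKNS,FT}. For smooth $u$ there is exactly one formal series $R=\sigma_3+\sum_{k\ge1}R_kz^{-k}$ with
\begin{equation}\label{R}
\D R=[U_u,R],\qquad R^2=I.
\end{equation}
The first equation determines the off-diagonal part of each $R_k$ recursively, and the second the diagonal part. The $R_k$ are Hermitian. Their entries are differential polynomials in $u,\bar u$ without constant term, and the diagonal entries have no linear term. Given a real polynomial $\theta(z)$, let $V_u$ be the polynomial part of $-i\theta R$. The flow associated to $\theta$ is
\begin{equation}\label{flow}
\partial_tU_u=\D V_u-[U_u,V_u].
\end{equation}
The right side is independent of $z$, and \eqref{flow} equates $u_t$ with a differential polynomial. The $n$-th flow has $\theta=2^{n-1}z^n$. For $n=2$ it is \eqref{nls}, and for $n=3$ it is \eqref{mkdv}.

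A solution is \emph{regular} if it belongs to $C^1(\R;H^k)$ for all $k$. We call $w$ an \emph{$H^s$ solution} if there are regular solutions $w_j$ such that $w_j(0)\to w(0)$ in $H^s$ and $w_j(t)\to w(t)$ in distributions for each $t$. This covers Schwartz solutions and every continuous extension of a Schwartz flow to $H^s$. For NLS and mKdV such an extension exists for all $s>-\frac12$, by Harrop-Griffiths, Killip and Vi\c san \cite[Theorem 1.1]{HKV}.

\subsection{Conserved energies}
The following is the small data part of an earlier theorem of Koch and Tataru.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{KT18}}]\label{t:small}
For each $s>-\frac12$ there is a functional $E_s(u)$, determined by $T_u$ alone, such that $|E_s(u)-\|u\|_{H^s}^2|\lesssim\|u\|_{H^s}^4$ for small $u\in H^s$. In particular there is $\delta_s>0$ such that
\[
\|u\|_{H^s},\ \|\tilde u\|_{H^s}\le\delta_s,\quad T_u=T_{\tilde u}
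\qquad\Longrightarrow\qquad \|\tilde u\|_{H^s}\le2\|u\|_{H^s}.
\]
\end{theorem}

\subsection{Multisolitons}
We adopt the definition of \cite{KT}.

\begin{definition}
A state $Q\in\bigcup_{s>-1/2}H^s$ belongs to $\M_N$ if
\[
T_Q(z)=\prod_{j=1}^N\frac{z-\bar z_j}{z-z_j}
\]
for some $z_1,\dots,z_N\in\C_+$, not necessarily distinct. These are its spectral parameters. We write $Q\in\M_N(K)$ if they all lie in $K$. A pure $N$-soliton solution is a regular solution with values in $\M_N$.
\end{definition}

Such states belong to every $H^s$, see Lemma~\ref{l:soliton}. The symplectic form is $\omega(f,g)=2\im\int f\bar g\,dx$. Smoothness and dimension are meant in the real sense.

\begin{theorem}\label{t:manifold}
Let $s>-\frac12$. Then $\M_N$ is a smooth symplectic submanifold of $H^s$ of dimension $4N$.

It is uniformly smooth over each compact $K\subset\C_+$, in the following sense. There is $r>0$ such that for each $Q\in\M_N(K)$ there is a diffeomorphism of the ball $\{\|w-Q\|_{H^s}<r\}$ onto an open subset of $H^s$ under which $\M_N$ corresponds to a linear subspace. The derivatives of each order of this map and of its inverse are bounded independently of $Q$.
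\end{theorem}

\subsection{Soliton stability}
The second result is as follows.

\begin{theorem}\label{t:stability}
Let $s>-\frac12$ and let $K\subset\C_+$ be compact. There are $\varepsilon_0,C>0$, depending only on $s,N,K$, with the following property. Let $w$ be an $H^s$ solution of NLS, of mKdV, or of any other flow \eqref{flow}, and suppose that
\[
\|w(0)-Q\|_{H^s}=\varepsilon<\varepsilon_0\qquad\text{for some }Q\in\M_N(K).
\]
Then the same flow has a pure $N$-soliton solution $v$ with
\[
\sup_{t\in\R}\|w(t)-v(t)\|_{H^s}\le C\varepsilon .
\]
The initial state $v(0)$ depends on $w(0)$ but not on the flow.
\end{theorem}

Before \cite{KT}, multisolitons with distinct spectral parameters had been treated by Kapitula \cite{Ka} and by Contreras and Pelinovsky \cite{CP}. The plan of removing the solitons, controlling the small remainder, and returning to the original solution appears in Mizumachi and Pelinovsky \cite{MP}, in \cite{CP} and in \cite{KT}. We follow it as well. Killip and Vi\c san \cite{KV} gave a different, variational proof of orbital stability for KdV multisolitons.

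The proof in \cite{KT} iterates B\"acklund transforms. The resulting formulas are singular when eigenvalues collide, so they are extended across the diagonal in new coordinates. Those coordinates are not uniform, and uniformity is recovered from separate estimates and from large data trace formulas. The proof below needs none of these steps. In return, it does not give the explicit coordinates or the description of the individual bumps found in \cite{KT}.

\subsection{Two factorizations}
Fix a circle in $\C_+$ around $K$, together with its mirror image in the real axis. For $Q\in\M_N(K)$, the matrices $M_Q^{\pm1}$ are rational in $z$ and holomorphic outside the two circles. On the circles they are bounded independently of $Q$, whether or not the eigenvalues collide. If $w$ is close to $Q$, then $M_Q^{-1}M_w$ is close to the identity there. So $M_w$ can be written, in either order, as a product of a factor holomorphic outside the circles ($-$) and a factor holomorphic inside ($+$):
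\[
M_w=F_-F_+=G_+G_- .
\]
Liouville's theorem shows that $F_+$ is the Jost matrix of a small state $u$, and that $G_-$ is the Jost matrix of a pure multisoliton $v$. Comparing the two products gives an exact formula for $w-u-v$, from which $\|w-v\|_{H^s}\lesssim\|u\|_{H^s}$ can be read off. This yields stability. The map $w\mapsto v$ is a uniformly smooth retraction onto $\M_N$, and this yields regularity.

The tools are old. The Liouville argument is the dressing method of Zakharov and Shabat \cite{ZS}. Its formulation by reordering Birkhoff factors is developed by Terng and Uhlenbeck \cite{TU}, building on the scattering theory of Beals and Coifman \cite{BC}. Circles replace poles of arbitrary order in Zhou \cite{Zh} and in Bilman and Miller \cite{BM}. Factorization near the identity in a Banach algebra is classical \cite{CG}, and the linearization of a retraction is due to H.~Cartan \cite{Ca}. The contribution here is to carry out both factorizations relative to $M_Q$, in an algebra of functions of $x$ which encodes the $H^s$ estimates.

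\subsection{An outline of the paper}
Section~\ref{s:jost} introduces this algebra and constructs the Jost matrix in it. Section~\ref{s:removal} contains the two factorizations. Theorems~\ref{t:manifold} and~\ref{t:stability} are deduced in Sections~\ref{s:manifold} and~\ref{s:stable}, which are independent of each other.

Implicit constants depend only on $s,N,K$ and, where relevant, on an order of differentiation. For a scalar or matrix function of $z$ we write $X^\#(z)=X(\bar z)^*$.

\section{The Jost matrix}\label{s:jost}

\subsection{Function spaces}
Fix $s>-\frac12$. Let $\eta_j=\eta(\cdot-j)$, $j\in\mathbb Z$, be a partition of unity with $\eta\in C_c^\infty$. Let $\ell^pH^\sigma$ be normed by the $\ell^p$ norm of the sequence $\|\eta_jf\|_{H^\sigma}$, so that $\ell^2H^\sigma=H^\sigma$. Since $s+1>\frac12$, the space $H^{s+1}$ is an algebra. By duality and interpolation it multiplies $H^\sigma$ for $|\sigma|\le s+1$. H\"older's inequality in $j$ then gives
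\begin{equation}\label{product}
\ell^{p_1}H^{s+1}\cdot\ell^{p_2}H^\sigma\subset\ell^pH^\sigma,
\qquad \sigma\in\{s,s+1\},\quad \frac1p\le\frac1{p_1}+\frac1{p_2}.
\end{equation}
A primitive of $f\in\ell^1H^s$ lies in $\ell^\infty H^{s+1}$ and has limits at $\pm\infty$, as one sees by summing the primitives of the $\eta_jf$.

We define two Banach spaces of $2\times2$ matrix functions of $x$, with the natural norms:
\begin{itemize}
\item $\Y$: the diagonal entries are in $\ell^1H^s$, and the off-diagonal entries are in $H^s$.
\item $\X$: the diagonal entries are bounded with derivative in $\ell^1H^s$, and the off-diagonal entries are in $H^{s+1}$.
\end{itemize}
By \eqref{product}, $\X$ is a unital Banach algebra, multiplication by $\X$ on either side is bounded on $\Y$, and $\D:\X\to\Y$ is bounded and obeys the Leibniz rule. Also $\|U_u\|_\Y\approx\|u\|_{H^s}$. Elements of $\X$ have diagonal limits at $\pm\infty$. Hence the functionals
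\[
\chi_-(X)=X_{11}(-\infty),\qquad \chi_+(X)=X_{22}(+\infty)
\]
are bounded and multiplicative.

Let $z\in\C_+$. Then $\D$ acts as $\partial_x$ on the diagonal entries, and as $\partial_x\pm2iz$ on the other two. So for $Y\in\Y$ the problem $\D X=Y$, $\chi_\pm(X)=0$ has a unique solution $X=\D^{-1}Y\in\X$. The operator $\D^{-1}:\Y\to\X$ is bounded and depends holomorphically on $z$. With $E=\diag(1,0)$, it is given by
\begin{equation}\label{Dinv}
\D^{-1}Y(x)=\int_\R e^{-iz(x-y)\sigma_3}\,Y(y)\,(E-1_{y>x}I)\,e^{iz(x-y)\sigma_3}\,dy .
\end{equation}

\subsection{Existence of the Jost matrix}

\begin{lemma}\label{l:jost}
Let $u\in H^s$ and $z\in\C_+$. The map $X\mapsto(\D X-U_uX,\chi_-(X),\chi_+(X))$ is an isomorphism from $\X$ to $\Y\times\C^2$. In particular \eqref{jost} has a unique solution $M=M_u\in\X$ with $\chi_\pm(M)=1$. It is holomorphic in $z$ and smooth in $u$. Its columns have length at most $1$, and
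\begin{equation}\label{L2}
\|M_{12}\|_{L^2}^2,\ \|M_{21}\|_{L^2}^2\le\frac1{4\im z}.
\end{equation}
\end{lemma}

\begin{proof}
The map is an isomorphism if $u=0$. Multiplication by $U_u$ is compact from $\X$ to $\Y$. This follows from Rellich's theorem if $u\in C_c^\infty$, and by density in general. So the map is Fredholm of index zero. If $\D X=U_uX$, then since $U_u^*=-U_u$,
\[
\partial_x|Xe_1|^2=-4\im z\,|X_{21}|^2,\qquad \partial_x|Xe_2|^2=4\im z\,|X_{12}|^2 .
\]
Hence $|Xe_1|\le|\chi_-(X)|$ and $|Xe_2|\le|\chi_+(X)|$. This proves injectivity and the bound on the columns of $M$. Integrating the two identities gives \eqref{L2}. The map is affine in $(u,z)$, so its inverse has the stated regularity.
\end{proof}

As $\tr U_u=0$, the determinant of $M$ is constant in $x$. Thus $a_u=M_{11}(+\infty)=M_{22}(-\infty)$. Where $a_u\ne0$, we have $M^{-1}=a_u^{-1}\adj M\in\X$.

\subsection{Pure multisolitons}

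\begin{lemma}\label{l:soliton}
Let $K\subset\C_+$ be compact, let $Q\in\M_N(K)$, and put $p(z)=\prod_j(z-z_j)$. Then $p^\#M_Q$ is a polynomial in $z$ of degree $N$. The rational function $M_Q$ satisfies
\[
M_Q^\#M_Q=I,\qquad M_Q=I+z^{-1}M^{(1)}+O(z^{-2}),\qquad U_Q=i[\sigma_3,M^{(1)}].
\]
For every $s>-\frac12$ we have $\|Q\|_{H^s}\lesssim1$, and the coefficients of $p^\#M_Q$ have norm $\lesssim1$ in $\X$.
\end{lemma}

\begin{proof}
Write $M=M_Q$, and begin with an $s$ for which $Q\in H^s$. For fixed $x$ the function $M$ is bounded and holomorphic in $\C_+$, so it has boundary values almost everywhere on $\R$. These have columns of length at most one, and determinant $p/p^\#$ of modulus one. They are therefore unitary, which means that
\[
p^\#M=p\,\adj(M^\#)\qquad\text{a.e. on }\R .
\]
The left side is holomorphic in $\C_+$, the right side is holomorphic in the lower half-plane, and both are $O((1+|z|)^N)$. By the theorems of Morera and Liouville they form a polynomial of degree at most $N$. Unitarity on $\R$ gives $M^\#M=I$.

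By Lagrange interpolation at $\zeta_l=il$, $1\le l\le N+1$, the coefficients of this polynomial are linear combinations of the $M(\zeta_l)\in\X$, with scalar weights of size $\lesssim1$. Insert the expansion $M=M^{(0)}+z^{-1}M^{(1)}+\cdots$ into \eqref{jost}. The two leading orders read
\[
[\sigma_3,M^{(0)}]=0,\qquad \partial_xM^{(0)}+i[\sigma_3,M^{(1)}]=U_QM^{(0)} .
\]
So $M^{(0)}$ is diagonal and constant, and it equals $I$ because $\chi_\pm(M)=1$. Hence $U_Q=i[\sigma_3,M^{(1)}]$.

In particular, the entries of $U_Q$ are linear combinations, with bounded weights, of the off-diagonal entries of the $M(\zeta_l)$. Thus the equations \eqref{jost} at the points $\zeta_l$ form a closed system of ODEs. Its right side is a polynomial in which every monomial contains an off-diagonal entry, and all unknowns are bounded by $1$. Repeated differentiation gives
\[
|\partial_x^kM(x,\zeta_l)|\lesssim\sum_m\big(|M_{12}(x,\zeta_m)|+|M_{21}(x,\zeta_m)|\big),\qquad k\ge1 .
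\]
By \eqref{L2}, the off-diagonal entries of the $M(\zeta_l)$, and with them $Q$, are bounded in every $H^k$. The derivatives $QM_{21}$ and $-\bar QM_{12}$ of the diagonal entries are then bounded in every $\ell^1H^k$.
\end{proof}

\section{The soliton removal map}\label{s:removal}

\subsection{The result}
Given a compact $K\subset\C_+$, fix concentric open discs with $K\subset B_1\Subset B_2\Subset\C_+$.

\begin{theorem}\label{t:removal}
Let $s>-\frac12$. For small $\delta=\delta(s,N,K)>0$ there are maps $\pi:\Nb\to\M_N$ and $\rho:\Nb\to H^s$, defined on
\[
\Nb=\{w\in H^s:\ \dist_{H^s}(w,\M_N(K))<\delta\},
\]
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The maps $\pi:\Nb\to H^{s+1}$ and $\rho:\Nb\to H^s$ are smooth, and their derivatives of each order are bounded. If $w\in\Nb\cap\M_N$, then $\pi(w)=w$ and $\rho(w)=0$.
\item The function $a_w$ has exactly $N$ zeros in $B_2$. They are the spectral parameters of $\pi(w)$, and $a_w=a_{\pi(w)}\,a_{\rho(w)}$. If $Q\in\M_N(K)$ and $\|w-Q\|_{H^s}=\varepsilon<\delta$, then each of these zeros is within $O(\varepsilon^{1/N})$ of a spectral parameter of $Q$.
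\item $\|w-\pi(w)-\rho(w)\|_{H^{s+1}}\lesssim\|\rho(w)\|_{H^s}$.
\end{enumerate}
\end{theorem}

The pair $(\rho,\pi)$ takes the place of the soliton removal map of \cite{KT}. No soliton addition map will be needed.

\subsection{Factorization near the identity}
Let $\Omega_+$ be the union of $B_2$ and its mirror image. Let $\Omega_-$ be the complement, in the Riemann sphere, of the closures of $B_1$ and its mirror image. Then $\Omega=\Omega_+\cap\Omega_-$ consists of an upper and a lower annulus. Let $\Gamma$ be a concentric circle in the upper annulus, and let $\Sigma$ be the union of $\Gamma$ and its mirror image. Both circles are oriented counterclockwise.

Let $\W$ be the Banach algebra of bounded holomorphic functions $\Omega\to\X$, with the supremum norm. Let $\W_\pm$ be the closed subalgebras of functions which extend holomorphically to $\Omega_\pm$, where in $\W_-$ we also require vanishing at $\infty$. Then $\W=\W_+\oplus\W_-$, with bounded projections $\Pi_\pm$. Indeed, Cauchy's formula writes $f=f_++f_-$, where $f_+$ is the integral over the outer circles and $f_-$ the integral over the inner ones. Each term is $O(\|f\|_\W)$ away from its own circles, and near them it equals $f$ minus the other term. The sum is direct by Liouville's theorem.

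Let $\G_+$ be the group of invertible elements of $\W_+$. Let $\G_-$ be the group of those $G\in I+\W_-$ which have an inverse in $I+\W_-$. Since $\G_+\cap\G_-=\{I\}$, an element of $\W$ has at most one factorization in $\G_-\G_+$, and at most one in $\G_+\G_-$. The same uniqueness holds for scalar functions.

\begin{lemma}\label{l:factor}
Every $J$ in a small ball around $I$ in $\W$ factors in $\G_-\G_+$ and in $\G_+\G_-$. The factors and their inverses are bounded smooth functions of $J$, with bounded derivatives of each order.
\end{lemma}

\begin{proof}
The quadratic maps $f\mapsto(I+\Pi_\mp f)(I+\Pi_\pm f)$ have the identity as differential at $f=0$. Apply the inverse function theorem. The factors are close to $I$, so they are inverted by Neumann series.
\end{proof}

Potentials will be recovered with the bounded linear map
\[
q:\W\to H^{s+1},\qquad q[G]=\frac1\pi\oint_\Sigma G_{12}\,dz .
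\]
It vanishes on $\W_+$. For $G=I+z^{-1}G^{(1)}+\cdots\in\G_-$ it equals $2iG^{(1)}_{12}$, so that $q[G\tilde G]=q[G]+q[\tilde G]$ on $\G_-$. If in addition $G^\#G=I$, then $G^{(1)}$ is skew-Hermitian, and therefore
\begin{equation}\label{infinity}
(\D G)(\infty)=i[\sigma_3,G^{(1)}]=U_{q[G]} .
\end{equation}

\subsection{The Jost matrix on the annuli}
Suppose that $a_w$ has no zeros on the upper annulus. We then define $M_w=(M_w^\#)^{-1}$ on the lower annulus. Since $(\D X)^\#=\D(X^\#)$ and $U_w^*=-U_w$, we have
\begin{equation}\label{three}
\D M_w=U_wM_w,\qquad \chi_\pm(M_w)=1,\qquad M_w^\#M_w=I\qquad\text{on }\Omega .
\end{equation}
For $Q\in\M_N(K)$ this extension is the rational one. Lemma~\ref{l:soliton} and the bound $|p^\#|\gtrsim1$ on $\Omega$ give
\begin{equation}\label{MQ}
M_Q\in\G_-,\qquad q[M_Q]=Q,\qquad \|M_Q^{\pm1}\|_\W\lesssim1 .
\end{equation}
This holds also for $Q=0$, where $M_0=I$.

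\begin{lemma}\label{l:perturb}
Let $Q\in\M_N(K)$ or $Q=0$. For $h$ in a ball around $0$ in $H^s$, of radius independent of $Q$, we have $M_{Q+h}=M_QJ(h)$ with $\|J(h)-I\|_\W\lesssim\|h\|_{H^s}$. The derivatives of each order of $J$ are bounded independently of $Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:jost} and the Leibniz rule, $M_QJ$ is the Jost matrix of $Q+h$ on the upper annulus if and only if
\begin{equation}\label{neumann}
J=I+\D^{-1}\big(M_Q^{-1}U_hM_Q\,J\big).
\end{equation}
The operator applied to $J$ on the right is real linear in $h$. By \eqref{MQ} its norm is $\lesssim\|h\|_{H^s}$. So \eqref{neumann} is solved by a Neumann series, with the stated bounds. On the lower annulus $J=(J^\#)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:removal}}
Let $w=Q+h$ with $Q\in\M_N(K)$ and $\|h\|_{H^s}<\delta$. Apply Lemma~\ref{l:factor} to $J=M_Q^{-1}M_w$ and to $M_QJM_Q^{-1}=M_wM_Q^{-1}$. Since $M_Q\in\G_-$, we obtain
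\begin{equation}\label{two}
M_w=F_-F_+=G_+G_-,\qquad F_\pm,G_\pm\in\G_\pm .
\end{equation}
By uniqueness the four factors do not depend on the choice of $Q$. They and their inverses are bounded functions of $w\in\Nb$, with bounded derivatives of each order. We define
\[
u=\rho(w)=w-q[F_-],\qquad v=\pi(w)=q[G_-].
\]
These maps have the regularity claimed in (a). For $w=Q$ we have $F_-=G_-=M_Q$, so $u=0$ and $v=Q$. It follows that $\|u\|_{H^s}\lesssim\|h\|_{H^s}$.

\medskip
\emph{Step 1: $F_+=M_u$ and $G_-=M_v$.}
Both the map $X\mapsto(X^\#)^{-1}$ and the functionals $\chi_\pm$ are multiplicative. By \eqref{three} and uniqueness, each of the four factors $X$ therefore satisfies $X^\#X=I$ and $\chi_\pm(X)=1$. Next we insert \eqref{two} into $\D M_w=U_wM_w$ and rearrange:
\begin{align*}
(\D F_+)F_+^{-1}&=F_-^{-1}(U_wF_--\D F_-),\\
G_+^{-1}(U_wG_+-\D G_+)&=(\D G_-)G_-^{-1}.
\end{align*}
The left sides are holomorphic $\Y$-valued functions on $\Omega_+$. The right sides are holomorphic on $\Omega_-$, including at $\infty$. By Liouville's theorem both are constant in $z$, and by \eqref{infinity} the constants are $U_u$ and $U_v$. Thus $\D F_+=U_uF_+$ and $\D G_-=U_vG_-$. Lemma~\ref{l:jost} identifies $F_+$ with $M_u$, and $G_-$ with $M_v$, on the upper annulus. The symmetry $X^\#X=I$ extends this to the lower one.

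\medskip
\emph{Step 2: the spectrum.}
On the upper annulus $|a_Q|\gtrsim1$ and $|a_w-a_Q|\lesssim\|h\|_{H^s}$. By Rouch\'e's theorem $a_w$ has exactly $N$ zeros $\lambda_j$ in $B_2$, and they lie in $B_1$. The maximum principle gives $|a_Q(\lambda_j)|\lesssim\|h\|_{H^s}$, which is the last assertion of (b).

Let $b=\prod_j(z-\lambda_j)/(z-\bar\lambda_j)$. It is holomorphic without zeros on $\Omega_-$, and $b(\infty)=1$. Since $b^\#b=1$, the quotient $b^{-1}\det M_w$ extends holomorphically and without zeros to both discs of $\Omega_+$. Taking determinants in \eqref{two} and using scalar uniqueness, we find $\det F_-=\det G_-=b$. Hence $a_v=b$ and $a_w=b\,a_u$ on the upper annulus, and then on all of $\C_+$. This proves that $v\in\M_N$, and completes (b).

If $w\in\Nb\cap\M_N$, then its spectral parameters are the $\lambda_j\in B_1$. By Lemma~\ref{l:soliton}, $M_w\in\G_-$ and $q[M_w]=w$. So $F_-=G_-=M_w$, which gives $v=w$ and $u=0$. This completes (a).

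\medskip
\emph{Step 3: comparing the two products.}
By Step 1, \eqref{two} says that $G_+=F_-M_uM_v^{-1}$. Since $q$ is additive on $\G_-$ and $q[G_+]=0$,
\[
w-u-v=q[F_-M_v^{-1}]=q[F_-M_v^{-1}-G_+]=q\big[F_-(I-M_u)M_v^{-1}\big].
\]
Here $F_-$ and $M_v^{-1}$ are bounded in $\W$. For small $\delta$, Lemma~\ref{l:perturb} with $Q=0$ gives $\|I-M_u\|_\W\lesssim\|u\|_{H^s}$. This proves (c). \qed

\section{The multisoliton manifold}\label{s:manifold}

This section proves Theorem~\ref{t:manifold}. Fix $Q\in\M_N(K)$, and write $M=M_Q$, $a=a_Q$ and $P=D\pi(Q)$.

\subsection{Uniform charts}
Put $\pi_Q(h)=\pi(Q+h)-Q$. By Theorem~\ref{t:removal}(a), on a ball of uniform size we have $\pi_Q\circ\pi_Q=\pi_Q$, and $Q+h\in\M_N$ if and only if $\pi_Q(h)=h$. In particular $P^2=P$. Following Cartan, set
\[
\Phi(h)=P\pi_Q(h)+(I-P)(h-\pi_Q(h)).
\]
Then $D\Phi(0)=I$, and the derivatives of $\Phi$ are bounded independently of $Q$. So $\Phi$ is a diffeomorphism on a ball of uniform size, and its inverse also has uniformly bounded derivatives. Moreover
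\[
\Phi(\pi_Q(h))=P\pi_Q(h)=P\Phi(h).
\]
On a smaller uniform ball, $\pi_Q(h)=h$ is therefore equivalent to $\Phi(h)\in\operatorname{Ran}P$. This is the required chart, and the tangent space at $Q$ is $\operatorname{Ran}P$. It remains to study $P$.

\subsection{The symplectic form}
Let $Z_h$ be the derivative of $M_wM^{-1}$ at $w=Q$ in the direction $h$. By \eqref{three} we have $Z_h^\#=-Z_h$. By \eqref{neumann}, on the upper annulus
\[
Z_h=MX_hM^{-1},\qquad X_h=\D^{-1}(M^{-1}U_hM).
\]
Differentiate $M_wM^{-1}=G_+\cdot G_-M^{-1}$ at $w=Q$, where both factors equal $I$, and apply $q$. Since $q[G_-M^{-1}]=\pi(w)-Q$, we get $Ph=q[Z_h]$. By the symmetry of $Z_h$ this is
\begin{equation}\label{P}
Ph=2i\,(A_h-A_h^*)_{12},\qquad A_h=\frac1{2\pi i}\oint_\Gamma MX_hM^{-1}\,dz .
\end{equation}
The formula does not involve $s$. So $P:H^\sigma\to H^{\sigma+1}$ is uniformly bounded for every $\sigma>-\frac12$. As $P^2=P$, all these norms are uniformly equivalent on $\operatorname{Ran}P$, and we may work in $L^2$.

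For $h,k\in L^2$, formula \eqref{P} gives
\[
\omega(Ph,k)=-4\real\int\tr(A_hU_k)\,dx
=-4\real\frac1{2\pi i}\oint_\Gamma\int\tr(X_h\,\D X_k)\,dx\,dz .
\]
The trace $c_h$ of $X_h$ is constant in $x$, because $\tr\D X_h=0$. Since $\chi_\pm(X_h)=0$, the limits of $X_h$ at $-\infty$ and $+\infty$ are $\diag(0,c_h)$ and $\diag(c_h,0)$. Therefore
\[
\int\tr(X_h\,\D X_k)+\tr(X_k\,\D X_h)\,dx=\int\partial_x\tr(X_hX_k)\,dx=c_hc_k-c_hc_k=0 .
\]
Thus $\omega(Ph,k)=-\omega(Pk,h)=\omega(h,Pk)$. For a tangent vector $\tau=P\tau$ we conclude that
\[
\omega(\tau,P(i\tau))=\omega(\tau,i\tau)=-2\|\tau\|_{L^2}^2 .
\]
So $\omega$ is nondegenerate on $\M_N$, and uniformly so on $\M_N(K)$.

\subsection{The dimension}
The rank of the projection $P$ will be computed as its trace. Let $\Psi=Me^{-izx\sigma_3}$. Then $S(x,y)=\Psi(x)\Psi(y)^{-1}$ is the propagator of \eqref{zs}, so it is entire in $z$. For $h\in C_c^\infty$, formula \eqref{Dinv} gives
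\[
Z_h(x)=\int S(x,y)\,U_h(y)\,\Psi(y)(E-1_{y>x}I)\Psi(x)^{-1}\,dy .
\]
The term containing $1_{y>x}$ is entire in $z$, so it does not contribute to $A_h$. Hence
\[
A_h(x)=\int\frac1{2\pi i}\oint_\Gamma S(x,0)S(0,y)\,U_h(y)\,\Psi(y)E\,\adj\Psi(x)\,\frac{dz}{a(z)}\,dy .
\]
The variables $x$ and $y$ are separated here, and the only poles are the zeros of $a$. By the residue theorem, $P$ has the form
\[
Ph=\sum_{j=1}^nf_j\,\real\int h\bar g_j\,dy,\qquad h\in C_c^\infty,
\]
with continuous functions $f_j,g_j$. If $n$ is minimal, both families are linearly independent over $\R$. Boundedness of $P$ on $L^2$ then forces $f_j,g_j\in L^2$. So $P$ has finite rank, and its trace is the integral along the diagonal $y=x$ of the trace of its kernel, viewed as a real linear map of $\C$.

On the diagonal, the kernel of $h\mapsto A_h$ sends $h\in\C$ to $U_h\Lambda(x)$, where
\[
\Lambda=\frac1{2\pi i}\oint_\Gamma MEM^{-1}\,dz,\qquad \tr\Lambda=0,\qquad
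\Lambda_{11}=\frac1{2\pi i}\oint_\Gamma\frac{M_{12}M_{21}}{a}\,dz .
\]
The $(1,2)$ and $(2,1)$ entries of $U_h\Lambda$ are $-h\Lambda_{11}$ and $-\bar h\Lambda_{11}$. By \eqref{P}, the kernel of $P$ on the diagonal is multiplication by $4\im\Lambda_{11}$, which has real trace $8\im\Lambda_{11}$.

Finally, differentiating \eqref{jost} in $z$ gives $\D(M^{-1}\partial_zM)=-i(M^{-1}\sigma_3M-\sigma_3)$. We integrate the $(1,1)$ entry over $\R$ and obtain
\[
\frac{a'}{a}=-2i\int\frac{M_{12}M_{21}}{a}\,dx .
\]
By the argument principle $\int\Lambda_{11}\,dx=iN/2$. Hence $\dim\operatorname{Ran}P=8\im\int\Lambda_{11}\,dx=4N$, and Theorem~\ref{t:manifold} is proved. \qed

\section{The stability result}\label{s:stable}

\subsection{The projection commutes with the flows}

\begin{proposition}\label{p:flow}
Let $w$ be a regular solution of \eqref{flow}. Then $a_{w(t)}$ is independent of $t$. On any open time interval on which $w(t)\in\Nb$, the function $v=\pi(w)$ solves \eqref{flow} as well.
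\end{proposition}

\begin{proof}
Let $f$ be any $C^1$ curve in $H^s$ with values in $\bigcap_kH^k$. Then $V_f\in\X$, and $V_f\to-i\theta\sigma_3$ as $x\to\pm\infty$. Put
\[
X=\partial_tM_f-V_fM_f-i\theta M_f\sigma_3 .
\]
Then $\chi_\pm(X)=0$, and the Leibniz rule gives
\begin{equation}\label{compat}
\D X-U_fX=\big(\partial_tU_f-\D V_f+[U_f,V_f]\big)M_f .
\end{equation}
For $f=w$ the right side vanishes. So $X=0$ by Lemma~\ref{l:jost}, that is,
\begin{equation}\label{time}
\partial_tM_w=V_wM_w+i\theta M_w\sigma_3 .
\end{equation}
Letting $x\to+\infty$ in the $(1,1)$ entry gives $\partial_ta_w=0$.

Now let $w(t)\in\Nb$. Since $V_w^\#=-V_w$, equation \eqref{time} holds on both annuli. Inserting $M_w=G_+M_v$, we get
\[
G_+^{-1}(V_wG_+-\partial_tG_+)=(\partial_tM_v)M_v^{-1}-i\theta M_v\sigma_3M_v^{-1}.
\]
The left side is holomorphic on $\Omega_+$. The right side is holomorphic on $\Omega_-\setminus\{\infty\}$, and its first term vanishes at $\infty$. So both sides equal the polynomial part of $-i\theta M_v\sigma_3M_v^{-1}$ at $\infty$. The Laurent series of $M_v\sigma_3M_v^{-1}$ starts with $\sigma_3$ and solves \eqref{R} for the potential $v$, which is smooth by Lemma~\ref{l:soliton}. Therefore this polynomial is $V_v$. In other words, $X=0$ on $\Omega$ for $f=v$. As $M_v$ is invertible there, \eqref{compat} shows that $v$ solves \eqref{flow}.
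\end{proof}

\subsection{Proof of Theorem~\ref{t:stability}}
Choose a compact $K'\subset\C_+$ which contains $K$ in its interior, and apply Theorem~\ref{t:removal} with $K'$ in place of $K$. Decrease $\delta$ so that $\|\rho\|_{H^s}\le\delta_s$ on $\Nb$, with $\delta_s$ from Theorem~\ref{t:small}. If $\varepsilon_0$ is small, parts (a) and (b) give
\[
\|\rho(w(0))\|_{H^s}\lesssim\varepsilon,\qquad \pi(w(0))\in\M_N(K').
\]

Suppose first that $w$ is regular. On the maximal interval around $0$ on which $w(t)\in\Nb$, set $u=\rho(w)$ and $v=\pi(w)$. Since $a_w$ is conserved, (b) shows that $a_v$ and $a_u$ are conserved too. Hence $v(t)\in\M_N(K')$. Moreover (c) and Theorem~\ref{t:small} give
\begin{equation}\label{final}
\|w(t)-v(t)\|_{H^s}\lesssim\|u(t)\|_{H^s}\le2\|u(0)\|_{H^s}\lesssim\varepsilon .
\end{equation}
For small $\varepsilon_0$ this keeps $w(t)$ within $\delta/2$ of $\M_N(K')$. By continuity the interval is all of $\R$. By Proposition~\ref{p:flow}, $v$ solves the same equation as $w$. By Lemma~\ref{l:soliton} it is bounded in every $H^k$, and by the equation so are all its time derivatives. Thus $v$ is a pure $N$-soliton solution. None of the constants in \eqref{final} depends on $\theta$.

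For a general $H^s$ solution, let $w_j$ be the approximating regular solutions, and let $v_j=\pi(w_j)$ for large $j$. The $v_j$ and their time derivatives are bounded in every $H^k$, uniformly in $j$ and $t$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, with all derivatives, to a solution $v$ with the same bounds. In particular $v$ is regular. Continuity of $\pi$ gives $v(0)=\pi(w(0))\in\M_N$, and then $v(t)\in\M_N$ for all $t$ because $a_v$ is conserved. The bound \eqref{final} passes to the limit by weak lower semicontinuity of the norm. \qed

\begin{remark}
The solution $v$ is determined by $v(0)$, for the higher flows as well. Indeed, write the flow as $v_t=\mathcal F(v)$. Since $\pi=\pi\circ\pi$ gains a derivative, it is smooth from an $H^s$ neighborhood of any point of $\M_N$ into any given $H^k$. A pure $N$-soliton solution thus solves $v_t=\mathcal F(\pi(v))$, which is a locally Lipschitz ODE in $H^s$.
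\end{remark}

\end{document}
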